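\documentclass{amsart}
\usepackage{amssymb}\usepackage{amsmath}

\def\Ireg{\mathcal{I}_{\operatorname{Reg}}}
\def\Ibd{\mathcal{I}^{bd}}
\def\Id{\operatorname{Id}}
\def\Tr{\operatorname{Tr}}
\def\Av{\operatorname{Av}}
\def\RE{\operatorname{Re}}
\def\fp{\operatorname{fp}\!}
\def\DD{{\mathcal{D}}}
\def\cA{{\mathcal{A}}}
\def\cK{{\mathcal{K}}}
\def\cM{{\mathcal{M}}}
\def\cW{{\mathcal{W}}}
\def\Ce{{\mathcal{C}_\varepsilon}}
\def\Rm{{\mathbb{R}^m}}
\def\Rp{{\mathbb{R}^m_+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}
\title[Heat traces with singular weights]
{A short proof of the heat trace asymptotics\\ for singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of van den Berg, Gilkey, Kirsten, and Seeley on the Dirichlet heat trace with a weight that blows up at the boundary. The complete expansion is deduced from two elementary estimates applied to a triangular system, and the first three boundary terms are computed by hand from a Riccati equation.
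\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}

\subsection{Motivation}
A weight that is large near the boundary makes the heat trace sensitive to the behaviour of the heat kernel there. Let $r$ be the distance to the boundary. Van den Berg, Gilkey, Kirsten, and Seeley \cite{BGKS} proved that the Dirichlet heat trace with a weight of type $r^{-\alpha}$, $\RE(\alpha)<3$, has a complete small time expansion, with logarithms when $\alpha=1,2$. They also found the first three boundary terms. Mixed boundary conditions were treated in \cite{BGK}, which builds on these results, and Kersten \cite{Ke} has recently obtained the leading terms on Lipschitz domains.

The existence proof in \cite{BGKS} starts from Seeley's pseudo-differential parametrix \cite{Se}. It composes two heat parametrices to recover the boundary condition in both variables, and then continues analytically in $\alpha$. The coefficients are found by invariance theory and a long computation with boundary symbols. We shall prove the same results without constructing a parametrix for the boundary problem and without invariance theory. We quote only the heat expansion on a closed manifold (Theorem \ref{thm-closed}) and two textbook facts from the $L^2$ theory of elliptic operators, which are stated in Section \ref{sect-2}. In particular, the expansion for smooth weights on a manifold with boundary is not assumed.

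\subsection{The heat equation}
Our notation is close to that of \cite{BGKS}, and repeated indices are summed. Throughout, $M$ is a compact $m$ dimensional Riemannian manifold with smooth boundary, and $dx$ and $dy$ are the Riemannian measures of $M$ and $\partial M$. We write $\Ibd\{G\}:=\int_{\partial M}G\,dy$. An operator of Laplace type on a vector bundle $V$ over $M$ has the form
$$\DD\phi=-g^{ij}\phi_{;ij}-E\phi$$
for a unique connection $\nabla$ and endomorphism $E$; see \cite{Gi}. We may take $V$ to be complex, and we fix a Hermitian metric on it. The operator $\DD$ need not be symmetric.

Let $p(x,x';t)$ be the kernel of $e^{-t\DD}$ with Dirichlet boundary conditions, and let $\Tr$ be the trace in a fiber. As in \cite{BGKS}, the heat trace with weight $F$ is the integral
\begin{equation}\label{eqn-trace}
\Tr_{L^2}(Fe^{-t\DD})=\int_MF(x)\Tr\{p(x,x;t)\}\,dx\,.
\end{equation}

\subsection{Geometry near the boundary}
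For small $\varepsilon>0$, the inward normal geodesics identify a neighborhood of $\partial M$ with $\Ce=\partial M\times[0,\varepsilon]$. We denote its points by $(y,r)$. Curvature components refer to an orthonormal frame, with $e_m=\partial_r$ on $\Ce$, and the indices $a,b,c$ are tangential. The sign of the curvature tensor is such that $R_{ijji}$ is the scalar curvature. The second fundamental form is $L_{ab}=g(\nabla_{e_a}e_b,e_m)$. Then
$$dx=J(y,r)\,dr\,dy\quad\text{on }\Ce,\qquad J=1-rL_{aa}+O(r^2)\,.$$

\subsection{Heat trace asymptotics in the closed setting}
Extend the metric, $V$, $\nabla$, and $E$ smoothly to a closed manifold $\tilde M\supset M$ of dimension $m$, for instance to the double of $M$. Let $\tilde p$ be the heat kernel of the extended operator. The interior invariants $a_n$ are defined by the following classical result; see \cite[Chapter 2]{BGV} and \cite[Section 4.1]{Gi}.

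\begin{theorem}\label{thm-closed}
There are smooth local invariants $a_n=a_n(x,\DD)$ such that
$$\Tr\{\tilde p(x,x;t)\}\sim t^{-m/2}\sum_{n=0}^\infty t^na_n(x,\DD)\quad\text{in }C^\infty(\tilde M)\text{ as }t\downarrow0\,.$$
Moreover $a_1=(4\pi)^{-m/2}\Tr(E+\frac16R_{ijji}\Id)$.
\end{theorem}

\subsection{Singular weight functions}
Let $\alpha\in\mathbb{C}$ with $\RE(\alpha)<3$. A \emph{weight of order $\alpha$} is a smooth function $F$ on the interior of $M$ for which $r^\alpha F$ is smooth on $\Ce$. We denote the Taylor coefficients of $r^\alpha F$ at $r=0$ by $F_i(y)$, so that $F\sim\sum_{i\ge0}F_ir^{i-\alpha}$. The kernel $p$ is smooth and vanishes when either variable lies on $\partial M$ (Lemma \ref{lem-smooth}). Hence $p(x,x;t)=O(r^2)$ for fixed $t$, and the integral (\ref{eqn-trace}) converges.

\subsection{Regularization}\label{sect-reg}
For $\phi\in C^2[0,a]$, Hadamard's finite part is
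\begin{align*}
\fp\int_0^ar^{-\alpha}\phi(r)\,dr:={}&\int_0^ar^{-\alpha}\{\phi(r)-\phi(0)-r\phi'(0)\}\,dr\\
&+\phi(0)\frac{a^{1-\alpha}}{1-\alpha}+\phi'(0)\frac{a^{2-\alpha}}{2-\alpha}\,,
\end{align*}
where $a^0/0$ is to be read as $\ln(a)$. The following properties are immediate.
\begin{enumerate}
\item[(F1)] The finite part is a continuous functional on $C^2[0,a]$. It is the ordinary integral if $\RE(\alpha)<1$ or if $\phi=O(r^2)$. One has $\fp\int_0^a=\fp\int_0^{a'}+\int_{a'}^a$, which also defines $\fp\int_0^\infty$ for rapidly decreasing $\phi$.
\item[(F2)] For fixed $\phi$, it is holomorphic in $\alpha\ne1,2$, with at most simple poles at $1$ and $2$. Its value at each of these points is the constant term of the Laurent series.
\item[(F3)] Put $\rho_1(\phi):=\phi(0)$, $\rho_2(\phi):=\phi'(0)$, and $\rho_\alpha:=0$ for $\alpha\ne1,2$. For $h>0$,
$$\fp\int_0^ar^{-\alpha}\phi(r)\,dr=h^{1-\alpha}\fp\int_0^{a/h}s^{-\alpha}\phi(hs)\,ds+\ln(h)\rho_\alpha(\phi)\,.$$
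\end{enumerate}
If $G$ is a weight of order $\alpha$, its regularized integral \cite[Equation (1.g)]{BGKS} is
$$\Ireg\{G\}=\int_{M-\Ce}G\,dx+\Ibd\Big\{\fp\int_0^\varepsilon r^{-\alpha}(r^\alpha GJ)\,dr\Big\}\,.$$
By (F1), we may decrease $\varepsilon$ without changing it.

\subsection{Heat trace asymptotics in the singular setting}
The next three statements are Theorems 1.6, 1.7, and 1.8 of \cite{BGKS}. The first is the main one.

\begin{theorem}\label{thm-main}
Let $\RE(\alpha)<3$ and let $F$ be a weight of order $\alpha$.
\begin{enumerate}
\item As $t\downarrow0$, the Dirichlet heat trace has the complete expansion
\begin{align*}
\Tr_{L^2}(Fe^{-t\DD})\sim{}&t^{-m/2}\sum_{n=0}^\infty t^n\Ireg\{Fa_n\}
+t^{-(m-1)/2}\sum_{\ell=0}^\infty t^{(\ell-\alpha)/2}a^{bd}_{\ell,\alpha}(F,\DD)\\
&+t^{-m/2}\ln(t)\sum_{n=0}^\infty t^n\tilde a^{bd}_{2n,\alpha}(F,\DD)\,.
\end{align*}
\item One has $a^{bd}_{\ell,\alpha}(F,\DD)=\sum_{i=0}^\ell\Ibd\{F_ia^{bd}_{\ell,\alpha,i}\}$, where the $a^{bd}_{\ell,\alpha,i}(y,\DD)$ are local invariants on $\partial M$. They are holomorphic in $\alpha\ne1,2$ and have at most simple poles at $1$ and $2$. Their values at $\alpha=1,2$ are the constant terms of their Laurent series.
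\item The logarithmic terms vanish unless $\alpha=1$ or $\alpha=2$, and
\begin{align*}
\tilde a^{bd}_{2n,1}(F,\DD)&=-\tfrac12\Ibd\{(Fa_n)_0\},\\
\tilde a^{bd}_{2n,2}(F,\DD)&=-\tfrac12\Ibd\{(Fa_n)_1-(Fa_n)_0L_{aa}\}\,.
\end{align*}
\end{enumerate}
\end{theorem}

To state the formulas, we identify scalars with multiples of $\Id$ and abbreviate
$$\kappa_\alpha:=\tfrac12\Gamma\left(\tfrac{1-\alpha}2\right),\qquad
\mathcal{T}\{G\}:=(4\pi)^{-m/2}\Ibd\{\Tr(G)\}\,.$$

\begin{theorem}\label{thm-coef}
For $\alpha\ne1,2$, the first three boundary terms are:
\begin{enumerate}
\item $a^{bd}_{0,\alpha}(F,\DD)=\kappa_\alpha\mathcal{T}\{-F_0\}$.
\smallbreak\item $a^{bd}_{1,\alpha}(F,\DD)=\kappa_{\alpha-1}\mathcal{T}\{-F_1+\frac{\alpha-4}{2(\alpha-3)}F_0L_{aa}\}$.
\smallbreak\item $a^{bd}_{2,\alpha}(F,\DD)=\kappa_{\alpha-2}\mathcal{T}\{-F_2+\frac{\alpha-5}{2(\alpha-4)}F_1L_{aa}
-\frac2{1-\alpha}F_0(E+\frac16R_{ijji})$
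\smallbreak\qquad$+F_0(\frac16R_{amma}-\frac{\alpha-7}{8(\alpha-6)}L_{aa}L_{bb}+\frac{\alpha-5}{4(\alpha-6)}L_{ab}L_{ab})\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-exc}
Let $\gamma$ be Euler's constant. At $\alpha=1$ and $\alpha=2$ one has:
\begin{enumerate}
\item $a^{bd}_{0,1}(F,\DD)=\frac\gamma2\mathcal{T}\{F_0\}$.
\smallbreak\item $a^{bd}_{1,1}(F,\DD)=\frac{\sqrt\pi}2\mathcal{T}\{-F_1+\frac34F_0L_{aa}\}$.
\smallbreak\item $a^{bd}_{2,1}(F,\DD)=\mathcal{T}\{-\frac12F_2+\frac13F_1L_{aa}+\frac\gamma2F_0(E+\frac16R_{ijji})$
\smallbreak\qquad$+F_0(\frac1{12}R_{amma}-\frac3{40}L_{aa}L_{bb}+\frac1{10}L_{ab}L_{ab})\}$.
\smallbreak\item $a^{bd}_{0,2}(F,\DD)=\sqrt\pi\,\mathcal{T}\{F_0\}$.
\smallbreak\item $a^{bd}_{1,2}(F,\DD)=\mathcal{T}\{\frac\gamma2F_1-\frac{\gamma+1}2F_0L_{aa}\}$.
\smallbreak\item $a^{bd}_{2,2}(F,\DD)=\sqrt\pi\,\mathcal{T}\{-\frac12F_2+\frac38F_1L_{aa}+F_0(E+\frac16R_{ijji})$
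\smallbreak\qquad$+F_0(\frac1{12}R_{amma}-\frac5{64}L_{aa}L_{bb}+\frac3{32}L_{ab}L_{ab})\}$.
\end{enumerate}
\end{theorem}

In Assertion (3) we have restored the factor $F_0$, whose omission in the arXiv version of \cite{BGKS} is a misprint.

\subsection{The boundary layer}
All three theorems follow from a description of
$$B(y,r;t):=J(y,r)\Tr\{(\tilde p-p)((y,r),(y,r);t)\}$$
in the variables $h=\sqrt t$ and $s=r/h$. We write $\phi=O_*(h^N)$ if for all $k$ and $n$
$$|\partial_s^k\phi(y,s,h)|\le C_{k,n}h^N(1+s)^{-n}\quad\text{for }y\in\partial M,\ 0<h\le\varepsilon/2,\ 0\le s\le\varepsilon/h\,.$$

The paper is arranged as follows. Section \ref{sect-2} contains two estimates for heat kernels of elliptic systems. In Section \ref{sect-3} we apply them to a triangular system to prove:

\begin{lemma}\label{lem-layer}
Let $\varepsilon$ be sufficiently small.
\begin{enumerate}
\item For every $N$, $(\tilde p-p)(x,x;t)=O(t^N)$ uniformly on $M-\Ce$.
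\item There are functions $b_j(y,s)$ such that for every $N$
$$h^mB(y,hs;h^2)=\sum_{j<N}h^jb_j(y,s)+O_*(h^N)\,.$$
\item Each $b_j$ is a finite sum of products of a local invariant of $\DD$ at $y$ and a universal Schwartz function of $s\in[0,\infty)$.
\end{enumerate}
\end{lemma}

In Section \ref{sect-4} we solve a Riccati equation to second order and obtain:

\begin{lemma}\label{lem-mellin}
For $\RE(\alpha)<1$, let $\cM_j(\alpha):=(4\pi)^{m/2}\int_0^\infty s^{-\alpha}b_j(y,s)\,ds$. Then:
\begin{enumerate}
\item $\cM_0(\alpha)=\kappa_\alpha\Tr(\Id)$.
\smallbreak\item $\cM_1(\alpha)=-\kappa_{\alpha-1}\frac{\alpha-4}{2(\alpha-3)}L_{aa}\Tr(\Id)$.
\smallbreak\item $\cM_2(\alpha)=\kappa_\alpha\Tr(E+\frac16R_{ijji}\Id)$
\smallbreak\qquad$-\kappa_{\alpha-2}\{\frac16R_{amma}-\frac{\alpha-7}{8(\alpha-6)}L_{aa}L_{bb}
+\frac{\alpha-5}{4(\alpha-6)}L_{ab}L_{ab}\}\Tr(\Id)$.
\end{enumerate}
\end{lemma}

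Section \ref{sect-5} deduces Theorem \ref{thm-main} from Lemma \ref{lem-layer}, for all $\alpha$ at once, and then reads off Theorems \ref{thm-coef} and \ref{thm-exc} from Lemma \ref{lem-mellin}.

The individual devices are known. Boundary layer expansions such as that of Lemma \ref{lem-layer} are usually taken from a parametrix; see Seeley \cite{Se} and Greiner \cite{Gre}, or \cite{Gri,NRS} for the heat calculus on a blown-up space. McAvity and Osborn \cite{MO} and Avramidi \cite{Av} computed the first terms of the layer by formal scaling. Rescaling is used to prove kernel expansions away from a boundary in \cite{CHT,DLM}. Lemma \ref{lem-local} is a form of Kac's principle of not feeling the boundary \cite{Kac}, proved by Gaffney's method \cite{Ga}. The use of a block triangular exponential to encode a perturbation series is due, for matrices, to Van Loan \cite{VL}. The Riccati equation is a classical tool for one dimensional resolvents (see, for example, \cite{GD}), and the scaling of finite parts is familiar from singular asymptotics \cite{BS}. What we have not seen elsewhere is the step in Section \ref{sect-tri}, where the terms of the boundary expansion and the exact remainder appear together as entries of the heat kernel of a single uniformly elliptic system. This step takes the place of the parametrix.

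\section{Estimates in $\Rm$}\label{sect-2}

Let $X$ be $\Rm$ or $\Rp=\{x_m>0\}$. We call an operator
$$A=-\partial_ic^{ij}\partial_j+c^i\partial_i+c$$
with smooth $d\times d$ matrix coefficients \emph{admissible} if the coefficients and each of their derivatives are bounded and if, for some $\delta_0>0$,
$$\RE\,(c^{ij}\zeta_j,\zeta_i)\ge\delta_0\textstyle\sum_i|\zeta_i|^2\quad\text{for all }\zeta_1,\dots,\zeta_m\in\mathbb{C}^d\,.$$
A family is admissible if these bounds hold uniformly. All constants below are then uniform over the family. We always impose Dirichlet conditions, that is, we use the form domain $H^1_0$. We need two standard facts.
\begin{enumerate}
\item[(E1)] The operator associated with a densely defined closed sectorial form generates an analytic semigroup \cite[Sections VI.2 and IX.1]{Kato}. Thus $\|A^ne^{-tA}\|_{L^2\to L^2}\le C_nt^{-n}$ for $0<t\le1$ and $n\ge0$.
\item[(E2)] If $u\in H_0^1$ and $Au\in H^n$, then $\|u\|_{H^{n+2}}\le C_n(\|Au\|_{H^n}+\|u\|_{L^2})$. This is the local regularity estimate of \cite[Chapter 4]{Mc}, summed over unit balls.
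\end{enumerate}
Both facts also hold for $\DD$ on $M$ and on $\tilde M$, and for the adjoints of all these operators.

\begin{lemma}\label{lem-smooth}
Let $A$ be admissible on $X$, or let $A=\DD$ on $M$ or $\tilde M$. The kernel $K(x,x';t)$ of $e^{-tA}$ is smooth up to the boundary, and it vanishes if $x$ or $x'$ is a boundary point. Each of its derivatives in $(x,x')$ has a uniform bound of the form $Ct^{-C}$ for $0<t\le1$.
\end{lemma}

\begin{proof}
By (E1) and (E2), $\|e^{-tA/2}\|_{L^2\to H^{2n}}\le C_nt^{-n}$. By the Sobolev embedding, the map $\Phi_x:f\mapsto(e^{-tA/2}f)(x)$ is therefore bounded on $L^2$ and depends smoothly on $x$, with each derivative of norm at most $Ct^{-C}$. It is zero if $x$ is a boundary point. The same holds for the map $\Psi_x$ defined by $A^*$, and $K(x,x';t)=\Phi_x\Psi_{x'}^*$.
\end{proof}

The second lemma will be applied to the difference of two heat kernels whose operators and boundary conditions agree on a large ball.

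\begin{lemma}\label{lem-local}
Let $A$ be admissible, $x_0\in\bar X$, $R\ge2$, and $U=X\cap\{|x-x_0|<R\}$. Let $K(x,x';t)$ be smooth on $\bar U\times\bar U\times(0,1]$. Assume, with norms in $L^2(U)$, that:
\begin{enumerate}
\item For $f\in C_c^\infty(U)$, the function $v(x,t)=\int K(x,x';t)f(x')dx'$ solves the equation $(\partial_t+A)v=0$ and vanishes on $\bar U\cap\partial X$. Furthermore $\|v(t)\|\le C\|f\|$, and $\|v(t)\|\to0$ as $t\downarrow0$.
\item Each derivative of $K(\cdot,\cdot\,;1)$ has a bound of the form $CR^C$.
\end{enumerate}
Then $|\partial_{x,x'}^\nu K(x_0,x_0;1)|\le C_{\nu,n}R^{-n}$ for every multi-index $\nu$ and every $n$. The constants depend only on the assumed bounds, and not on $x_0$ or $R$.
\end{lemma}

\begin{proof}
Put $\eta:=e^{R-|x-x_0|}-1$. Then $|\nabla\eta|=\eta+1$, and $\eta v$ vanishes on all of $\partial U$. Integration by parts gives
\begin{align*}
\tfrac12\partial_t\|\eta v\|^2=-\RE\,(Av,\eta^2v)
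&\le-\delta_0\|\eta\nabla v\|^2+C\|\eta\nabla v\|\,\|(\eta+1)v\|+C\|\eta v\|^2\\
&\le C\|\eta v\|^2+C\|f\|^2\,.
\end{align*}
By Gronwall's inequality, $\|\eta v(1)\|\le C\|f\|$. So the $L^2$ norm of $v(1)$ over $X\cap\{|x-x_0|<1\}$ is at most $Ce^{-R}\|f\|$.

Fix $\varphi\in C_c^\infty(\Rp\cap\{|x|<1\})$ with integral $1$, and put $\varphi_\delta(x):=\delta^{-m}\varphi((x-x_0)/\delta)$ for $0<\delta\le1$. Its support lies in the open set $U$. We may therefore move the derivatives onto $\varphi_\delta$ and use the bound just proved to get
$$\Big|\iint\partial_{x,x'}^\nu K(x,x';1)\varphi_\delta(x)\varphi_\delta(x')\,dx\,dx'\Big|\le Ce^{-R}\delta^{-m-|\nu|}\,.$$
By (2), this integral differs from $\partial_{x,x'}^\nu K(x_0,x_0;1)$ by at most $C\delta R^C$. Now take $\delta=R^{-n-C}$.
\end{proof}

\section{The scaling method}\label{sect-3}

In this section we prove Lemma \ref{lem-layer}.

\subsection{Reduction to a half space}\label{sect-red}
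Fix $y\in\partial M$ and orthonormal bases of $T_y\partial M$ and $V_y$. These data range over a compact set, and the estimates below are uniform in them. Let $z$ be the normal coordinates of $\partial M$ at $y$, and let $r$ be the signed distance to $\partial M$. For small $\varepsilon$, $x=(z,r)$ is a chart of $\tilde M$ on $|x|<3\varepsilon$, in which $M$ is given by $r\ge0$. Trivialize $V$ by parallel transport, first along the rays from $y$ in $\partial M$ and then along the normal geodesics.

Let $g:=\sqrt{\det(g_{ij})}$, so that $g(0,r)=J(y,r)$. Choose a cutoff $0\le\chi\le1$ that is supported in the chart and equals $1$ for $|x|\le2\varepsilon$. On $\Rm$ set
$$A_0:=-\partial_i\partial_i,\qquad P:=\chi\,g^{1/2}\DD g^{-1/2}+(1-\chi)A_0\,.$$
Define $P_h$ by replacing each term $c(x)\partial^\nu$ of $P$ by $h^{2-|\nu|}c(hx)\partial^\nu$. The family $P_h$, $0\le h\le1$, is admissible and $P_0=A_0$. We write the rescaled variable as $x=(z,s)$, and put $x_s:=(0,s)$. Let $K_h^X$ be the heat kernel of $P_h$ on $X$.

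Let $0\le s\le\varepsilon/h$. Apply Lemma \ref{lem-local}, with $A=P_h$, $X=\Rp$, $x_0=x_s$, and $R=\varepsilon/h$, to
$$h^mg^{1/2}(hx)\,p(hx,hx';h^2t)\,g^{1/2}(hx')-K_h^{\Rp}(x,x';t)\,.$$
Hypothesis (1) follows from (E1) and from $\chi(hx)=1$ on $U$. Hypothesis (2) follows from Lemma \ref{lem-smooth}. Do the same with $\tilde p$ and $X=\Rm$. All derivatives of both differences are thus $O(h^n)$ at $(x_s,x_s;1)$, for every $n$. Since $1+s\le C/h$, we obtain for every $N$
\begin{equation}\label{eqn-model}
h^mB(y,hs;h^2)=\Tr\big\{(K_h^{\Rm}-K_h^{\Rp})(x_s,x_s;1)\big\}+O_*(h^N)\,.
\end{equation}
At a point of $M-\Ce$ we rescale a normal chart in the same way. Lemma \ref{lem-local} then applies to the rescaled kernel $\tilde p-p$, with $X=\Rm$, $x_0=0$, and $R=\varepsilon/h$. This proves Assertion (1).

\subsection{A triangular system}\label{sect-tri}
Put $\langle x\rangle:=(1+|x|^2)^{1/2}$. Taylor's formula in $h$ gives, for every $n\ge0$,
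\begin{equation}\label{eqn-taylor}
P_h=\sum_{i<n}h^iA_i+h^nA_{n,h}\,.
\end{equation}
The operators $A_n$ and $A_{n,h}$ have order at most $2$. The coefficients of $A_n$ are polynomials of degree at most $n$. The coefficients of $A_{n,h}$, and each of their derivatives in $x$, are $O(\langle x\rangle^n)$ uniformly in $0<h\le1$. Note that $A_{0,h}=P_h$.

Fix $N\ge1$ and $f\in C_c^\infty(X)$. Consider the following Dirichlet problem on $X$, with initial value $(u_0,\dots,u_N)=(f,0,\dots,0)$:
\begin{equation}\label{eqn-system}
\partial_tu_j+\sum_{k\le j}A_{j-k}u_k=0\quad(j<N),\qquad
\partial_tu_N+\sum_{k\le N}A_{N-k,h}u_k=0\,.
\end{equation}
By Equation (\ref{eqn-taylor}), the sum $u:=\sum_{j\le N}h^ju_j$ then satisfies
\begin{equation}\label{eqn-sum}
-\partial_tu=\sum_{k\le N}h^k\Big(\sum_{i<N-k}h^iA_i+h^{N-k}A_{N-k,h}\Big)u_k=P_hu\,.
\end{equation}

The coefficients of (\ref{eqn-system}) are unbounded, but a diagonal change of unknowns makes them bounded. Let $w:=\Lambda\langle x\rangle$ with a constant $\Lambda\ge1$, and write $u_j=w^jv_j$. The system becomes $(\partial_t+\cA)v=0$, where $\cA$ is lower triangular with blocks
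$$\cA_{jk}=w^{-j}A_{j-k}w^k\quad(k\le j<N),\qquad\cA_{Nk}=w^{-N}A_{N-k,h}w^k\quad(k\le N)\,.$$
The coefficients of $\cA_{jk}$, and each of their derivatives, are $O(\Lambda^{k-j})$ uniformly in $x$ and $h$. Each diagonal block has the same leading part as $A_0$ or $P_h$, and the other blocks are $O(1/\Lambda)$. Hence, for a fixed large $\Lambda$, \emph{the family $\cA$ is admissible}. We solve (\ref{eqn-system}) by taking $v=e^{-t\cA}(f,0,\dots,0)$.

Call a function $u$ \emph{tempered} if, for some $n$,
$$\langle x\rangle^{-n}u\in C([0,\infty);L^2)\cap C^1((0,\infty);H^2\cap H^1_0)\,.$$
The $u_j$ are tempered. If $A$ is admissible, so is $\langle x\rangle^{-n}A\langle x\rangle^n$. A tempered function $u$ is therefore determined by $(\partial_t+A)u$ and its initial value. This has two consequences. For $j<N$, $u_j$ does not depend on $h$, $N$, or $\Lambda$. And by Equation (\ref{eqn-sum}), $\sum_{j\le N}h^ju_j=e^{-tP_h}f$. If $\cK^X$ denotes the heat kernel of $\cA$ on $X$, we have proved the exact formula
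\begin{equation}\label{eqn-exact}
K_h^X(x,x';t)=\sum_{j=0}^Nh^jw(x)^j\cK^X_{j0}(x,x';t)\,.
\end{equation}

For $0\le j\le N$, define
$$b_j(y,s):=w(x_s)^j\Tr\big\{(\cK_{j0}^{\Rm}-\cK_{j0}^{\Rp})(x_s,x_s;1)\big\}\,.$$
Only the last of these functions depends on $h$ or $N$. By Lemma \ref{lem-smooth}, each derivative of $\cK^{\Rm}-\cK^{\Rp}$ is uniformly bounded at $t=1$. If $s\ge2$, the ball of radius $s$ about $x_s$ lies in $\Rp$, so Lemma \ref{lem-local} applies to this difference with $A=\cA$, $X=\Rm$, $x_0=x_s$, and $R=s$. Consequently $b_0,\dots,b_N$ are Schwartz functions of $s$, uniformly in $y$ and $h$. Assertion (2) now follows from Equations (\ref{eqn-model}) and (\ref{eqn-exact}).

\subsection{Locality}\label{sect-loc}
The construction of $u_j$ and $b_j$ for $j<N$ uses only the rows $0,\dots,j$ of $\cA$. It works for arbitrary operators $A_1,\dots,A_j$ of order at most $2$, provided that the coefficients of $A_i$ are polynomials of degree at most $i$. These tuples form a finite dimensional vector space. Since $u_j$ depends linearly on $\sum_{k<j}A_{j-k}u_k$, induction shows that it is a polynomial function on this space. Thus $b_j$ is a universal polynomial in finitely many Taylor coefficients of $P$ at $0$, with Schwartz functions of $s$ as coefficients. By Assertion (2), $b_j$ does not depend on the bases chosen at $y$. Expanding it in linearly independent Schwartz functions proves Assertion (3).\qed

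\section{The Riccati equation}\label{sect-4}

In this section we prove Lemma \ref{lem-mellin}. Both sides of each formula are holomorphic, so we may assume that $\beta:=1-\alpha$ is real and positive.

\subsection{Reduction to one dimension}
Let $\omega$ be the connection form in the frame of Section \ref{sect-red}. Then $\omega_m=0$, $\omega_a(0)=0$, and $\partial_cg^{ab}(0)=0$. Conjugation by $g^{1/2}$ removes the derivatives of $g$ from the first order terms. So near $0$
$$P=-\partial_r^2-(\partial_a+\omega_a)g^{ab}(\partial_b+\omega_b)+Z$$
for some smooth matrix $Z$, which we shall not need to know. The Jacobi equation along the normal geodesic gives
$$g_{ab}(0,r)=\delta_{ab}-2rL_{ab}+r^2(L_{ac}L_{cb}-R_{ammb})+O(r^3)\,.$$
Hence $g^{ab}(0,r)=\delta_{ab}+2rL_{ab}+r^2Q_{ab}+O(r^3)$ with $Q_{ab}:=3L_{ac}L_{cb}+R_{ammb}$, and
$$A_1=-2sL_{ab}\partial_a\partial_b,\qquad A_2=-s^2Q_{ab}\partial_a\partial_b+sS+T\,.$$
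Here $S=-(\partial_r\partial_cg^{ab})(0)\,\partial_az_c\partial_b-2(\partial_r\omega_a)(0)\,\partial_a$, and $T$ involves neither $s$ nor $\partial_s$.

By Section \ref{sect-loc}, each of $sS$ and $T$ contributes a separate summand to $u_2$. It is the tempered solution of $(\partial_t+A_0)u=-sSu_0$, respectively $(\partial_t+A_0)u=-Tu_0$, with initial value $0$. The operator $S$ is odd under $z\mapsto-z$, while $A_0$ is even. So the kernel of the first summand is odd in $(z,z')$ and vanishes at $z=z'=0$. In the second problem the variables separate. Its kernel is the heat kernel of $-\partial_s^2$ on the line or the half line, times a function of $(z,z',t)$ that is the same for both choices of $X$. Thus $T$ contributes $c_Tb_0$ to $b_2$ for some number $c_T$. We drop $S$ and $T$ for now, and determine $c_T$ at the end.

The remaining operators are scalar and commute with translations in $z$. Take the Fourier transform in $z$ and the Laplace transform in $t$, with dual variables $\xi$ and $\lambda$. The latter transform exists for large $\lambda>0$, since $e^{-t\cA}$ grows at most exponentially. Set
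$$\mu:=2\sqrt{\lambda+|\xi|^2},\qquad q_1:=2L_{ab}\xi_a\xi_b,\qquad q_2:=Q_{ab}\xi_a\xi_b\,.$$
We now regard $h$ as a formal variable and compute modulo $h^3$. The equations (\ref{eqn-system}) for $j\le2$ say that $\hat u=\hat u_0+h\hat u_1+h^2\hat u_2$ solves
\begin{equation}\label{eqn-ode}
(-\partial_s^2+\tfrac14\mu^2+hq_1s+h^2q_2s^2)\hat u=\hat f
\end{equation}
on the line, or on the half line with $\hat u(0)=0$. A solution of polynomial growth is unique, as one sees order by order in $h$.

\subsection{The Green's function}
The function $\psi_+=\exp(-\int_0^s\theta)$ solves the homogeneous form of Equation (\ref{eqn-ode}) if
$$\theta^2-\theta'=\tfrac14\mu^2+hq_1s+h^2q_2s^2\,.$$
For $\theta=\frac12\mu+h\theta_1+h^2\theta_2$, this reads $\mu\theta_1-\theta_1'=q_1s$ and $\mu\theta_2-\theta_2'=q_2s^2-\theta_1^2$. In terms of $\sigma:=\mu s$, the polynomial solutions are
$$\theta_1=\frac{q_1}{\mu^2}(\sigma+1),\qquad
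\theta_2=\frac{q_2}{\mu^3}(\sigma^2+2\sigma+2)-\frac{q_1^2}{\mu^5}(\sigma^2+4\sigma+5)\,.$$
Replacing $\mu$ by $-\mu$ gives a second solution $\psi_-$, which decays as $s\to-\infty$. The Wronskian $\cW=\psi_-'\psi_+-\psi_-\psi_+'$ is the difference of the two values of $\theta(0)$. Thus
\begin{align*}
\cW&=\mu\Big\{1+h^2\Big(\frac{4q_2}{\mu^4}-\frac{10q_1^2}{\mu^6}\Big)\Big\},\\
2\int_0^s\theta&=\sigma+\frac{hq_1}{\mu^3}(\sigma^2+2\sigma)+\frac{h^2q_2}{\mu^4}(\tfrac23\sigma^3+2\sigma^2+4\sigma)
-\frac{h^2q_1^2}{\mu^6}(\tfrac23\sigma^3+4\sigma^2+10\sigma)\,.
\end{align*}
For $s\le s'$, the Green's function of (\ref{eqn-ode}) is $\psi_-(s)\psi_+(s')/\cW$ on the line, and it is $(\psi_--\psi_+)(s)\psi_+(s')/\cW$ on the half line. The difference is $\psi_+(s)\psi_+(s')/\cW$. On the diagonal it equals
\begin{equation}\label{eqn-green}
\begin{aligned}
\frac{e^{-\sigma}}\mu\Big\{1&-\frac{hq_1}{\mu^3}(\sigma^2+2\sigma)-\frac{h^2q_2}{\mu^4}(\tfrac23\sigma^3+2\sigma^2+4\sigma+4)\\
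&+\frac{h^2q_1^2}{\mu^6}(\tfrac12\sigma^4+\tfrac83\sigma^3+6\sigma^2+10\sigma+10)\Big\}\,.
\end{aligned}
\end{equation}
To obtain $b_0+hb_1+h^2(b_2-c_Tb_0)$, we invert both transforms at $z=z'$, $t=1$, and multiply by $\Tr(\Id)$.

\subsection{The Mellin transforms}
The functions $\mu^{-1}e^{-\mu(s+s')/2}$ and $\mu^{-k}$, $k>0$, are the Laplace transforms of
\begin{equation}\label{eqn-laplace}
(4\pi t)^{-1/2}e^{-(s+s')^2/4t}e^{-t|\xi|^2}\qquad\text{and}\qquad\frac{t^{k/2-1}e^{-t|\xi|^2}}{2^k\Gamma(k/2)}\,.
\end{equation}
Each term of $\psi_+(s)\psi_+(s')/\cW$ is therefore the transform of a monomial in $(\xi,s,s')$ times either the first function in (\ref{eqn-laplace}) or its convolution in $t$ with the second. This last factor is $e^{-t|\xi|^2}$ times a positive continuous function of $(s+s',t)$. We may thus set $s=s'$ and integrate in $\xi$ term by term. By Tonelli's theorem, we may also integrate in $s$ before inverting the Laplace transform.

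Let $\Av(q)$ be the mean of a polynomial $q(\xi)$ for the measure $\pi^{-(m-1)/2}e^{-|\xi|^2}d\xi$. Then
$$\Av(q_1)=L_{aa},\quad\Av(q_1^2)=L_{aa}L_{bb}+2L_{ab}L_{ab},\quad\Av(q_2)=\tfrac32L_{ab}L_{ab}+\tfrac12R_{amma}\,.$$
Consider a term $q(\xi)\sigma^i\mu^{-n-1}e^{-\sigma}$ of (\ref{eqn-green}). Its integral against $s^{\beta-1}ds$ is $q(\xi)\Gamma(\beta+i)\mu^{-\beta-n-1}$. By (\ref{eqn-laplace}) and the duplication formula, its contribution to $\cM_j(\alpha)/\Tr(\Id)$ is
$$\Av(q)\frac{\sqrt{4\pi}\,\Gamma(\beta+i)}{2^{\beta+n+1}\Gamma(\frac{\beta+n+1}2)}=\Av(q)\,(\beta)_i\,\frac{\kappa_{\alpha-n}}{(\beta)_n},
\qquad(\beta)_i:=\frac{\Gamma(\beta+i)}{\Gamma(\beta)}\,.$$
The substitution $\sigma^i\mapsto(\beta)_i$ turns the three polynomials in (\ref{eqn-green}) into
$$\beta(\beta+3),\qquad\tfrac23(\beta+1)(\beta+2)(\beta+3),\qquad\tfrac16(\beta+1)(\beta+3)(3\beta^2+22\beta+20)\,.$$
The corresponding factors $\kappa_{\alpha-n}/(\beta)_n$, for $n=3,4,6$, are
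$$\frac{\kappa_{\alpha-1}}{2\beta(\beta+2)},\qquad\frac{\kappa_\alpha}{4(\beta+1)(\beta+3)},\qquad
\frac{\kappa_\alpha}{8(\beta+1)(\beta+3)(\beta+5)}\,.$$
This proves Assertions (1) and (2), and it shows that
$$\cM_2(\alpha)=\kappa_\alpha\Tr(\Id)\Big\{c_T-\frac{\beta+2}6\Av(q_2)+\frac{3\beta^2+22\beta+20}{48(\beta+5)}\Av(q_1^2)\Big\}\,.$$

The boundary condition determines $c_T$. At $r=0$ we have $p=0$ and $J=1$, so Theorem \ref{thm-closed} and Lemma \ref{lem-layer} give $b_2(y,0)=a_1(y,\DD)$. As $\beta\downarrow0$, we have $\beta\kappa_\alpha\to1$ and
$$\beta\cM_2(\alpha)\to(4\pi)^{m/2}b_2(y,0)=\Tr(E+\tfrac16R_{ijji}\Id)\,.$$
This fixes the value of the expression in braces at $\beta=0$. Splitting off that value, we find
$$\cM_2(\alpha)=\kappa_\alpha\Tr(E+\tfrac16R_{ijji}\Id)
+\kappa_\alpha\Tr(\Id)\Big\{-\frac\beta6\Av(q_2)+\frac{\beta(\beta+6)}{16(\beta+5)}\Av(q_1^2)\Big\}\,.$$
Since $\beta\kappa_\alpha=2\kappa_{\alpha-2}$ and $\frac{\beta+6}{\beta+5}=\frac{\alpha-7}{\alpha-6}$, this is Assertion (3).\qed

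\section{The proof of Theorem \ref{thm-main}}\label{sect-5}

Let $t=h^2$, and evaluate all kernels on the diagonal. Since $p=O(r^2)$, property (F1) shows that the integral (\ref{eqn-trace}) equals $\Ireg\{F\Tr p\}$. Write $p=\tilde p-(\tilde p-p)$ and put $\phi:=r^\alpha FB$, which is smooth on $\Ce$. By Lemma \ref{lem-layer} (1) and by (F3), we have for every $N$
\begin{equation}\label{eqn-split}
\begin{aligned}
\Tr_{L^2}(Fe^{-t\DD})={}&\Ireg\{F\Tr\tilde p\}
-h^{1-\alpha}\Ibd\Big\{\fp\int_0^{\varepsilon/h}s^{-\alpha}\phi(y,hs;h^2)\,ds\Big\}\\
&-\tfrac12\ln(t)\,\Ibd\{\rho_\alpha(\phi)\}+O(t^N)\,.
\end{aligned}
\end{equation}
The three terms on the right give the three series of the theorem.

By (F1), the functional $G\mapsto\Ireg\{FG\}$ is continuous on $C^2(M)$. So Theorem \ref{thm-closed} expands the first term as $t^{-m/2}\sum_nt^n\Ireg\{Fa_n\}$.

For the second term, multiply the expansion in Lemma \ref{lem-layer} (2) by the Taylor expansion of $r^\alpha F$ at $r=0$, evaluated at $r=hs$. This gives
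$$h^m\phi(y,hs;h^2)=\sum_{\ell<N}h^\ell\sum_{i=0}^\ell F_i(y)s^ib_{\ell-i}(y,s)+O_*(h^N)\,.$$
Splitting the integral at $s=1$ and using (F1), we see that the finite part integral of the remainder is $O(h^N)$. In the other terms, replacing the upper limit $\varepsilon/h$ by $\infty$ causes an error $O(h^N)$, because the $b_j$ decrease rapidly. As $h^{1-\alpha-m+\ell}=t^{-(m-1)/2}t^{(\ell-\alpha)/2}$, we obtain the second series, with
\begin{equation}\label{eqn-formula}
a^{bd}_{\ell,\alpha,i}(y,\DD)=-\fp\int_0^\infty s^{-\alpha}\,s^ib_{\ell-i}(y,s)\,ds\,.
\end{equation}
Assertion (2) follows from Lemma \ref{lem-layer} (3) and from (F2).

The third term is zero unless $\alpha=1,2$. The functional $\rho_\alpha$ vanishes on functions that are $O(r^2)$, so $p$ does not contribute to it. By Theorem \ref{thm-closed},
$$\rho_\alpha(\phi)=\rho_\alpha(r^\alpha FJ\Tr\tilde p)\sim t^{-m/2}\sum_{n=0}^\infty t^n\rho_\alpha(r^\alpha Fa_nJ)\,.$$
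Since $J=1-rL_{aa}+O(r^2)$, the coefficient $\rho_\alpha(r^\alpha Fa_nJ)$ equals $(Fa_n)_0$ if $\alpha=1$, and it equals $(Fa_n)_1-(Fa_n)_0L_{aa}$ if $\alpha=2$. This proves Assertions (1) and (3).\qed

\begin{proof}[Proof of Theorem \ref{thm-coef}]
For $\RE(\alpha)<1$, Equation (\ref{eqn-formula}) says that
$$a^{bd}_{\ell,\alpha,i}=-(4\pi)^{-m/2}\cM_{\ell-i}(\alpha-i)\,.$$
Insert Lemma \ref{lem-mellin} and use $\kappa_\alpha=\frac2{1-\alpha}\kappa_{\alpha-2}$. The resulting formulas for the $a^{bd}_{\ell,\alpha,i}$ hold for all $\alpha\ne1,2$ with $\RE(\alpha)<3$, since both sides are holomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exc}]
By Theorem \ref{thm-main} (2), we must take the constant terms of the coefficients in Theorem \ref{thm-coef}. Where a coefficient is regular, we substitute $\kappa_{-1}=\frac12$, $\kappa_0=\frac12\sqrt\pi$, or $\kappa_2=-\sqrt\pi$. The singular coefficients are covered by the expansions
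\begin{align*}
\kappa_\alpha=\tfrac2{1-\alpha}\kappa_{\alpha-2}&=\tfrac1{1-\alpha}-\tfrac\gamma2+O(\alpha-1),\\
\kappa_{\alpha-1}&=\tfrac1{2-\alpha}-\tfrac\gamma2+O(\alpha-2),\\
\tfrac{\alpha-4}{2(\alpha-3)}\kappa_{\alpha-1}&=\tfrac1{2-\alpha}-\tfrac{\gamma+1}2+O(\alpha-2)\,.\qedhere
\end{align*}
\end{proof}

\end{document}
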